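\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathsf L}

\begin{document}

\title[Vector equilibrium problems with intersecting plates]{Finiteness and generic regularity of the supports in~vector equilibrium problems with~intersecting~plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the minimizers in vector equilibrium problems on the real line, for the logarithmic kernel and for the Riesz kernels $|x-y|^{-s}$, $0<s<1$. The interaction matrix is any positive definite matrix, the external fields are real analytic, and the plates may overlap in any way. We prove that each component of the minimizer is supported by finitely many intervals. Its density has convergent one-sided expansions at every point, with exponents given explicitly by the matrix. For generic fields, every edge other than an endpoint of a plate is a simple soft edge of a single component. These are vector counterparts of the theorems of Deift--Kriecherbauer--McLaughlin and Kuijlaars--McLaughlin. Outside an explicit exceptional set, the structure theorem also holds with upper constraints and with semidefinite matrices. The proofs rest on a spectral inequality for a finite family of self-adjoint operators and use no comparison principle.
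\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the shape of the solutions to vector equilibrium problems. One is given closed sets $A_1,\dots,A_d$, called {\it plates}, a symmetric {\it interaction matrix} $C=(c_{ij})$, and {\it external fields} $f_i$. One minimizes
\begin{equation}\label{G}
G_{\mathbf f}(\boldsymbol\mu):=\sum_{i,j}c_{ij}\iint\kappa(x,y)\,d\mu^i(x)\,d\mu^j(y)+2\sum_i\int f_i\,d\mu^i
\end{equation}
over vectors of positive measures $\mu^i$ on $A_i$ with prescribed masses, possibly subject to upper constraints as in \cite{Ra,DS}. Here the plates lie on the real line, and $\kappa$ is the logarithmic kernel or a Riesz kernel $|x-y|^{-s}$, $0<s<1$.

Such problems go back to Gonchar and Rakhmanov \cite{GR}. They govern the asymptotics of Hermite--Pad\'e approximants and of many random matrix models. Existence and uniqueness have been studied in great generality, also for intersecting plates. See \cite{BKMW,HK} for the logarithmic kernel. For Riesz kernels, $c_{ij}=\pm1$ and upper constraints, see the paper of Dragnev, Fuglede, Hardin, Saff and Zorii \cite{DFHSZ}, which is our starting point. These works characterize a minimizer by inequalities for its weighted potentials. They do not say on what kind of set the inequalities become equalities. Asymptotic analysis needs exactly this information, since it starts from a finite system of intervals and from the behavior of the densities at their ends.

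For one measure and the logarithmic kernel, two theorems supply it. Deift, Kriecherbauer and McLaughlin \cite{DKM} proved that a real analytic field produces a support consisting of finitely many intervals. Kuijlaars and McLaughlin \cite{KM} proved that for a generic field the density vanishes only at the soft edges, and there like a square root. Related scalar results are \cite{Le} for the Signorini problem, \cite{Ku} for constrained problems, \cite{FS} for the fractional obstacle problem, and \cite{CF} for fields of finite smoothness. Scalar constrained Riesz problems are studied in \cite{CDLO}.

If interacting components have disjoint supports, each of them sees the others as an analytic field, and the scalar theory applies; compare \cite{BB}. Particular problems with overlapping plates have been solved by means of algebraic functions (see e.g.\ \cite{AL}), but we know of no general result. The difficulty is that an edge of one component is a singularity of the field acting on the others. It may create new edges, these may create further ones, and one has to show that the process stops. A general matrix admits no comparison principle, and the quadratic identity of the scalar theory gives only one equation for $d$ unknown functions.

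We prove vector versions of both theorems, for every positive definite matrix and every arrangement of the plates. The supports are finite unions of intervals, and the densities have convergent expansions with explicit exponents (Theorem~\ref{main} and Corollary~\ref{finite}). This yields an explicit H\"older exponent for the densities. It also yields algebraic Cauchy transforms when the kernel is logarithmic, the fields are polynomials, and a certain reflection group is finite (Corollary~\ref{algebraic}). For generic fields all edges away from the endpoints of the plates are simple, and no two components share one (Theorem~\ref{generic}).

Near a given point, the weighted potentials extend to a solution of an elliptic system in a half-disk. On each semicircle this solution satisfies one of finitely many self-adjoint boundary conditions, though we do not know which. The spectral gaps of these operators force the solution to have a leading homogeneous term (Lemma~\ref{asym}). After removing the terms that satisfy all the conditions at once, the leading term decides one of the alternatives ``zero density or zero potential'' on a whole interval. Induction then decides the others (Lemma~\ref{settle}).

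\begin{remark}
Several tools are borrowed. The extension to the half-plane is that of \cite{CS}. Almgren's frequency was applied to thin obstacle problems in \cite{ACS,CSS}. The quantity $\omega$ in Lemma~\ref{asym} is a Weiss energy, and its decay follows the pattern of the \L{}ojasiewicz--Simon method \cite{Si}, which was adapted to constraints in \cite{CSV}. Lemma~\ref{holder} uses Widman's hole filling; compare \cite{Fr}. Exponents depending on an angle are familiar from the $O(n)$ matrix model \cite{EK}. The conclusion of Lemma~\ref{settle} is analogous to the absence of Zeno states in linear complementarity systems of ordinary differential equations \cite{SP}.
\end{remark}

Two limitations should be stated. With constraints or a singular matrix we do not exclude accumulation of edges at the exceptional set $E$ of Section~\ref{sec-str}. This set contains the points where oppositely charged plates touch in the setting of \cite{DFHSZ}, and it is empty for unconstrained problems with positive definite $C$. Also, the method is confined to one-dimensional plates.

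\section{Preliminaries}\label{sec-pre}

Fix $s\in[0,1)$ and write $\gamma:=(1-s)/2$. For $z,\zeta\in\mathbb C$ put
\[\kappa(z,\zeta):=b_s|z-\zeta|^{-s}\quad(s>0),\qquad \kappa(z,\zeta):=-\pi^{-1}\log|z-\zeta|\quad(s=0),\]
where $b_s>0$ is chosen so that (\ref{ext}) below holds. All plates will lie in the interior of a compact interval $J\subset\R$. If $s=0$ we assume, after a dilation, that $J$ has length less than~$1$.

For compact $S\subset J$, let $\mathcal H(S)$ consist of the real distributions in $H^{-\gamma}(\R)$ supported by $S$. The mutual energy is a scalar product on $\mathcal H(J)$, equivalent to the Sobolev one. The positive elements of $\mathcal H(J)$ are the positive measures of finite energy. They do not charge sets of zero capacity, and they act on $H^\gamma$ by integration of quasicontinuous representatives \cite{L}. We write `n.e.' for `except on a set of zero capacity'.

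Let $\Omega_r:=\{z=x+iy:\ |z|<r,\ y>0\}$. The spaces $L^2$ and $H^1$ on subsets of the upper half-plane are taken with respect to $y^s\,dx\,dy$. Traces of $H^1$ functions on $\R$ belong locally to $H^\gamma$. For $\nu\in\mathcal H(J)$, the potential $U^\nu(z):=\nu(\kappa(z,\cdot))$ is in $H^1(\Omega_r)$ for every $r$, and
\begin{equation}\label{ext}
\int_{y>0}\nabla U^\nu\cdot\nabla\varphi\,y^s\,dx\,dy=\nu(\varphi)
\end{equation}
for $\varphi\in H^1$ with bounded support \cite{CS}.

\begin{definition}\label{def-pot}
Let $C_0$ be a positive definite $k\times k$ matrix, and give $\R^k$ the scalar product $(\xi,\eta):=\xi\cdot C_0^{-1}\eta$ and the corresponding norm. A {\it potential} in $\Omega_r$ is a solution $u\in H^1(\Omega_r;\R^k)$ of $\operatorname{div}(y^s\nabla u)=0$. Its {\it density} is the distribution $\rho=(\rho_i)$ on $(-r,r)$ defined by
\[\int_{\Omega_r}(\nabla u,\nabla\varphi)\,y^s\,dx\,dy=\sum_i\rho_i(\varphi_i)\]
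for all $\varphi\in H^1$ vanishing near the semicircle. Thus $\rho=-C_0^{-1}\lim_{y\to0}y^su_y$.
\end{definition}

Let $f(x)=\sum f_jx^j$ converge near $0$. Denote by $g_j^{(p)}$ the Gegenbauer polynomials of index $p\geqslant0$, normalized by $g_j^{(p)}(1)=1$, so that $|g_j^{(p)}|\leqslant1$ on $[-1,1]$. With $\theta=\arg z$, the functions
\begin{equation}\label{tilde}
\widetilde f:=\sum_jf_j|z|^jg_j^{(s/2)}(\cos\theta),\qquad
\widehat f:=-\frac{y^{1-s}}{1-s}\sum_jf_j|z|^jg_j^{(1-s/2)}(\cos\theta)
\end{equation}
are scalar potentials near $0$. The first has trace $f$ and zero density. The second has zero trace and density $f$. We use the same notation for other centers. The letter $M$ denotes constants that may change from line to line.

\section{The constrained weighted minimum energy problem}

\subsection{Statement of the problem}
Let $I:=\{1,\dots,d\}$ and let $C$ be positive semidefinite. Each plate $A_i$ is a finite union of disjoint nondegenerate compact intervals, whose ends are called the {\it endpoints} of the plate. Nothing is assumed about the intersections $A_i\cap A_j$. Each $f_i$ is real analytic near $A_i$, and masses $a_i>0$ are given. A plate is either {\it unconstrained}, in which case we put $\sigma_i:=\infty$, or {\it constrained} by a positive function $\sigma_i$ that is real analytic near $A_i$ and satisfies $\int_{A_i}\sigma_i\,dx>a_i$.

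\begin{problem}\label{prob}
Minimize $G_{\mathbf f}(\boldsymbol\mu)$ over all $\boldsymbol\mu=(\mu^i)_{i\in I}$ such that $\mu^i\in\mathcal H(A_i)$ is positive, has mass $a_i$, and satisfies $\mu^i\leqslant\sigma_i\,dx$ if $A_i$ is constrained.
\end{problem}

The admissible class is nonempty, closed and convex in $\mathcal H(J)^d$. Hence there is exactly one solution if $C$ is positive definite. For singular $C$ our results apply to any solution that exists.

For a function $u_i$ and a distribution $\rho_i$ on an interval we consider four conditions:
\begin{itemize}
\item[(V)] $\rho_i=0$;
\item[(B)] $u_i=0$;
\item[(F)] $\rho_i$ is a positive measure, $u_i\geqslant0$ n.e., and $u_i=0$ $\rho_i$-a.e.;
\item[(T)] $0\leqslant\rho_i\leqslant\sigma_i$, $u_i\geqslant0$ a.e.\ on $\{\rho_i<\sigma_i\}$, and $u_i\leqslant0$ a.e.\ on $\{\rho_i>0\}$.
\end{itemize}

\begin{lemma}\label{EL}
If $\boldsymbol\mu$ solves Problem~{\rm\ref{prob}}, there are constants $w_i$ such that
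\[W_i:=\sum_jc_{ij}U^{\mu^j}+f_i-w_i\]
and $\mu^i$ satisfy on $A_i$ condition {\rm(F)} if $A_i$ is unconstrained, and {\rm(T)} if it is constrained.
\end{lemma}

\begin{proof}
Let $\Phi(a)$ be the infimum of $\int(\sum_jc_{ij}U^{\mu^j}+f_i)\,d\nu$ over the positive $\nu\in\mathcal H(A_i)$ of mass $a$ that respect the constraint. The function $\Phi$ is convex. By minimality of $\boldsymbol\mu$, the infimum at $a=a_i$ is attained by $\mu^i$. Let $w_i$ be the slope of a supporting line of $\Phi$ at $a_i$. Then $\int W_i\,d(\nu-\mu^i)\geqslant0$ for all such $\nu$, whatever their mass. This gives (F) or (T).
\end{proof}

For $x_0\in\R$ put $I(x_0):=\{i:\ x_0\in A_i\}$ and $C(x_0):=(c_{ij})_{i,j\in I(x_0)}$. Suppose that $C(x_0)$ is nonsingular. By (\ref{ext}) and (\ref{tilde}), the functions
\begin{equation}\label{local}
u_i:=\sum_{j\in I}c_{ij}U^{\mu^j}+\widetilde f_i-w_i,\qquad i\in I(x_0),
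\end{equation}
form a potential in a small half-disk centered at $x_0$, relative to $C_0=C(x_0)$. Its trace is $(W_i)$ and its density is $(\mu^i)$.

\subsection{Continuity of the densities}

\begin{lemma}\label{holder}
Let $u$ be a potential in $\Omega_2$ such that each index satisfies one of {\rm(V), (B), (F), (T)} on $(-2,2)$. Then the trace of $u$ and the density $\rho$ are H\"older continuous on $[-1,1]$. If {\rm(T)} does not occur, then
\[\|u\|_{H^1(\Omega_1)}+\|u\|_{C^\varepsilon[-1,1]}+\|\rho\|_{C^\varepsilon[-1,1]}\leqslant M\|u\|_{L^2(\Omega_2)},\]
with $\varepsilon>0$ and $M$ depending only on $s$ and $C_0$.
\end{lemma}

\begin{proof}
If (T) does not occur, we normalize $\|u\|_{L^2}=1$. Testing with $\eta^2u$, where $\eta$ is a cutoff, then bounds $u$ locally in $H^1$, and all constants below are uniform.

Let $v:=\delta^{-1}(u(\cdot+\delta)-u)$ be a horizontal difference quotient, and let $\zeta$ be its density. In cases (V), (B), (F) we have $\zeta_iv_i\leqslant0$. In case (T) the increments of $u_i$ and of $\rho_i/\sigma_i$ have nonpositive product, so that $\zeta_iv_i\leqslant M|v_i|$. Testing with $\eta^2v$ and using the trace inequality, we bound $\nabla v$ locally in $L^2$, uniformly in $\delta$. Thus $u_x$ is locally in $H^1$ up to the diameter. Consequently the trace of $u$ is in $H^{1+\gamma}_{\rm loc}$, and $\rho\in H^{1-\gamma}_{\rm loc}$. For $s>0$ both exponents exceed $1/2$, and the lemma follows.

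Let $s=0$. Test with $\eta v(|v|^2+\epsilon)^{-1/2}$, $\eta\geqslant0$, and let $\epsilon\to0$. This shows that the even extension of $|v|+My$ is subharmonic. Hence $|u_{i,x}|\leqslant K$ locally, for some $K$. Put $p:=u_x$, $m:=-C_0^{-1}u_y$ and $\Psi_i:=(p_i,m_i)$. Then $\Psi=(\Psi_i)$ is locally in $H^1$, the trace of $m$ is $\rho$, and
\begin{equation}\label{det}
\sum_i\det\nabla\Psi_i=|u_{xx}|^2+|u_{xy}|^2\geqslant M^{-1}|\nabla\Psi|^2.
\end{equation}

The derivative of the trace of $u_i$ vanishes a.e.\ on its zero set. So in cases (V), (B), (F) the trace of $\Psi_i$ lies in the union of the two coordinate axes. Let $\widetilde\Psi_i$ be the composition of $\Psi_i$ with a Lipschitz retraction of $\R^2$ onto this union. In case (T) the trace of $(p_i,m_i/\sigma_i)$ lies in the finite tree $([-K,K]\times\{0,1\})\cup(\{0\}\times[0,1])$. Here we truncate $m_i/\sigma_i$ to $[0,1]$, apply a Lipschitz retraction onto the tree, and multiply the second coordinate by $\sigma_i(x)$ to obtain $\widetilde\Psi_i$. The retractions have one-dimensional images. Hence in all cases $\widetilde\Psi_i$ has the same trace as $\Psi_i$, and
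\[|\nabla\widetilde\Psi_i|+|\det\nabla\widetilde\Psi_i|\leqslant M(1+|\nabla\Psi|).\]

Let $\Omega_r'$ be the half-disk of radius $r$ about a point of the diameter, and put $e(r):=\int_{\Omega'_r}|\nabla\Psi|^2$. Let $\eta$ be a cutoff equal to $1$ on $\Omega_r'$ and vanishing off $\Omega'_{2r}$. Integration by parts gives
\[\Bigl|\int\eta\,(\det\nabla\Psi_i-\det\nabla\widetilde\Psi_i)\Bigr|\leqslant\frac Mr\int_{\Omega'_{2r}\setminus\Omega'_r}|\Psi-\widetilde\Psi|\,(1+|\nabla\Psi|).\]
Since $\Psi-\widetilde\Psi$ vanishes on the diameter, Poincar\'e's inequality on the half-annulus and (\ref{det}) yield $e(r)\leqslant M(e(2r)-e(r))+Mr$. Iterating, we get $e(r)\leqslant Mr^{2\varepsilon}$ for some $\varepsilon>0$. As $\Psi$ is harmonic, $|\nabla\Psi|\leqslant My^{\varepsilon-1}$. Hence $\Psi$ is H\"older continuous up to the diameter.
\end{proof}

\section{On the structure of the minimizers}\label{sec-str}

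The {\it exceptional set} $E$ consists of the points $x$ such that either $C(x)$ is singular, or $x$ is an endpoint of some plate and lies on some constrained plate.

For $B_+,B_-\subset I(x_0)$, consider the coordinate subspaces $\R^{B_+}$ and $\R^{B_-}$ in the scalar product given by $C(x_0)$. The {\it angles} of $(B_+,B_-)$ are the nonzero principal angles between these subspaces, together with $\pi/2$.

\begin{theorem}\label{main}
Let $\boldsymbol\mu$ solve Problem~{\rm\ref{prob}} and let $x_0\notin E$. There is $r>0$ such that the following holds for each of the intervals $\Delta_\pm:=\{0<\pm(x-x_0)<r\}$ and each $i$ with $\Delta_\pm\subset A_i$.
\begin{itemize}
\item[(i)] On $\Delta_\pm$ the measure $\mu^i$ has a real analytic density $\rho_i$. The whole interval is a void $(\rho_i=0)$, a band $(0<\rho_i<\sigma_i)$, or saturated $(\rho_i=\sigma_i)$. The function $W_i$ is real analytic on $\Delta_\pm$, and it either vanishes identically or has no zeros there.
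\item[(ii)] Let $B_\pm$ be the set of indices for which $\Delta_\pm$ is a band. On $\Delta_\pm$ the density $\rho_i$ is the sum of an absolutely convergent series $\sum_jb_j|x-x_0|^{\beta_j}$ with $-1<\beta_j\to\infty$. Each $\beta_j$ is an integer or a root of
\begin{equation}\label{expo}
\cos^2\pi\Bigl(\beta-\frac s2\Bigr)=\cos^2\frac{\pi s}2\,\cos^2\vartheta,
\end{equation}
where $\vartheta$ is an angle of $(B_+,B_-)$.
\end{itemize}
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{sec-proof}.

\begin{corollary}\label{finite}
If $C$ is positive definite and there are no constraints, then each $\mu^i$ is supported by finitely many intervals, and its density is real analytic outside a finite set. The same holds for a general Problem~{\rm\ref{prob}} whenever the supports do not meet $E$.

For positive definite $C$, with or without constraints, the densities are H\"older continuous on every compact set that contains no endpoint of a plate, with exponent
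\[\beta_*:=\frac s2+\frac1\pi\arccos\Bigl(\cos\frac{\pi s}2\,\cos\vartheta_*\Bigr).\]
Here $\vartheta_*$ is the least angle of all pairs of subsets of $I$.
\end{corollary}

\begin{proof}
Cover the supports by finitely many of the neighborhoods given by Theorem~\ref{main}. Away from the endpoints the densities are continuous by Lemma~\ref{holder}, so no negative exponent occurs. Every positive root of (\ref{expo}) is at least $\beta_*$, and $\beta_*<1$. Hence $\rho_i'=O(|x-x_0|^{\beta_*-1})$ near each $x_0$.
\end{proof}

\begin{example}
Let $s=0$, $d=2$, $c_{11}=c_{22}=1$ and $c_{12}=\cos\pi\beta$ with $0<\beta<1/2$. Then $\beta_*=\beta$. The functions
\[u_1(x,y):=-\frac{\operatorname{Im}(x+iy)^{1+\beta}}{1+\beta},\qquad u_2(x,y):=u_1(-x,y)\]
form a potential with density $(x_+^\beta,x_-^\beta)$, and both indices satisfy (F). So the exponent $\beta_*$ is attained by a solution of the local equilibrium conditions. For the Angelesco matrix, $c_{12}=1/2$, it equals $1/3$.
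\end{example}

\subsection{Linear boundary conditions}\label{sec-lin}
Fix $C_0$ as in Definition~\ref{def-pot}, and write $z=e^{-t+i\theta}$. Let $\mathcal K$ be the space of $\R^k$-valued functions on $(0,\pi)$ that are square integrable with the weight $\sin^s\theta$. Its scalar product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The expression
\[\LL\psi:=-\sin^{-s}\theta\,(\sin^s\theta\,\psi')'\]
is a regular Sturm--Liouville expression, because $s<1$. If $\psi,\LL\psi\in\mathcal K$, then $\psi$ has {\it values} and {\it fluxes}
\[\psi^+:=\psi(0),\quad\psi^-:=\psi(\pi),\quad n^+\psi:=-C_0^{-1}(\sin^s\theta\,\psi')(0),\quad n^-\psi:=C_0^{-1}(\sin^s\theta\,\psi')(\pi).\]
They are bounded by $M(\|\psi\|+\|\LL\psi\|)$, and
\begin{equation}\label{green}
\langle\psi',\varphi'\rangle=\langle\LL\psi,\varphi\rangle+n^+\psi\cdot\varphi^++n^-\psi\cdot\varphi^-.
\end{equation}
We regard a potential in $\Omega_1$ as a function $u(t)\in\mathcal K$ of $t\geqslant0$. It satisfies
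\begin{equation}\label{cyl}
u_{tt}-su_t=\LL u,\qquad\int_0^\infty e^{-st}\bigl(\|u_t\|^2+\|u_\theta\|^2\bigr)\,dt<\infty,
\end{equation}
and its density is $\rho(\pm e^{-t})=e^{(1-s)t}n^\pm u(t)$.

A {\it pattern} is a pair $\tau=(B_+,B_-)$ of sets of indices. Let $\LL_\tau$ be $\LL$ with the boundary conditions
\[\psi_i^\pm=0\quad(i\in B_\pm),\qquad(n^\pm\psi)_i=0\quad(i\notin B_\pm).\]
This is a nonnegative self-adjoint operator with compact resolvent. We write its eigenvalues as $\lambda(\lambda+s)$ and call $\lambda\geqslant0$ the {\it degree}.

Put $X_\pm:=\{\xi\in\R^k:\ \xi_i=0\text{ for }i\in B_\pm\}$, so that $X_\pm^\perp=C_0\R^{B_\pm}$. The boundary conditions say that at each end $\psi$ lies in $X_\pm$ and $\sin^s\theta\,\psi'$ lies in $X_\pm^\perp$. By Jordan's theorem on pairs of subspaces, $\R^k$ is an orthogonal sum of
\begin{itemize}
\item[(a)] lines in $X_+\cap X_-$;
\item[(b)] lines in $X_+^\perp\cap X_-^\perp$;
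\item[(c)] lines in $X_+\cap X_-^\perp$ or in $X_+^\perp\cap X_-$;
\item[(d)] planes meeting $X_+$ and $X_-$ in two lines that form an angle $\vartheta\in(0,\pi/2)$.
\end{itemize}
The operator $\LL_\tau$ splits accordingly. The numbers $\vartheta$ in (d) are angles of $(B_+,B_-)$, since $C_0$ is an isometry from the scalar product $\xi\cdot C_0\eta$ to $(\xi,\eta)$.

\begin{lemma}\label{modes}
On a line {\rm(a)} the degrees are $0,1,2,\dots$, and the fluxes vanish. On a line {\rm(b)} they are $1-s,2-s,\dots$, and the values vanish. On {\rm(c)} and {\rm(d)} they are the nonnegative roots of
\[T(\lambda)^2=\cos^2\vartheta,\qquad T(\lambda):=\frac{\cos\pi(\lambda+s/2)}{\cos(\pi s/2)},\]
where $\vartheta=\pi/2$ in case {\rm(c)}. In each summand all eigenvalues are simple. The eigenfunctions with $0<\lambda<1-s$ span a space of dimension $|B_+\triangle B_-|$, and none of them has both fluxes zero.
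\end{lemma}

\begin{proof}
In cases (a) and (b) the eigenfunctions are the angular parts of the terms in (\ref{tilde}). For the other cases consider the scalar equation $\LL\psi=\lambda(\lambda+s)\psi$. The matrix that carries $(\psi,\sin^s\theta\,\psi')$ from $0$ to $\pi$ has determinant $1$. By the symmetry $\theta\mapsto\pi-\theta$ its diagonal entries are equal. The solution with initial data $(1,0)$ is ${}_2F_1(-\lambda,\lambda+s;\frac{1+s}2;\sin^2\frac\theta2)$, and by Gauss's formula its value at $\pi$ is $T(\lambda)$. So the matrix is $\left(\begin{smallmatrix}T&b\\c&T\end{smallmatrix}\right)$ with $bc=T^2-1$.

On a line (c) the eigenvalue condition is therefore $T=0$. On a plane (d), let $\xi$ and $\eta$ be the initial value along $X_+$ and the initial value of $\sin^s\theta\,\psi'$ along $X_+^\perp$. The conditions at $\pi$ read
\[-T\xi\sin\vartheta+b\eta\cos\vartheta=0,\qquad c\xi\cos\vartheta+T\eta\sin\vartheta=0.\]
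The determinant is $\cos^2\vartheta-T^2$, and at its roots the system has rank one.

On $[0,1-s]$ the function $T$ decreases from $1$ to $-1$. Thus $(0,1-s)$ contains one degree for each line (c) and two for each plane (d). Their number is
\[k-\dim(X_+\cap X_-)-\dim(X_+^\perp\cap X_-^\perp)=|B_+\cup B_-|-|B_+\cap B_-|.\]
Finally, if both fluxes of an eigenfunction vanish, each of its coordinates solves the scalar problem (a). Its degree is then an integer.
\end{proof}

Suppose that a potential $u$ in $\Omega_1$ {\it obeys} $\tau$. This means that on $\{0<\pm x<1\}$ condition (B) holds for $i\in B_\pm$, and (V) holds for $i\notin B_\pm$. Let $\psi_j$ be an orthonormal eigenbasis of $\LL_\tau$, with degrees $\lambda_j$. By (\ref{cyl}), the coefficient $c(t)=\langle u(t),\psi_j\rangle$ solves $c''-sc'=\lambda_j(\lambda_j+s)c$. Finiteness of the energy leaves only the solution $e^{-\lambda_jt}$. Hence
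\begin{equation}\label{series}
u=\sum_jc_j|z|^{\lambda_j}\psi_j(\theta),\qquad
\rho(x)=\sum_jc_j\,n^\pm\psi_j\,|x|^{\lambda_j+s-1}\quad(\pm x>0).
\end{equation}
The $c_j$ are bounded, the values and fluxes of $\psi_j$ are $O(1+\lambda_j^2)$, and each unit interval contains a bounded number of degrees. So the series for the trace and for the density converge absolutely for $0<|x|<1$, and their sums are real analytic there. On each side of $0$, each coordinate of either sum vanishes identically or is asymptotic to its first nonzero term.

\subsection{Asymptotics of local solutions}
A {\it local solution} is a potential in $\Omega_1$ for which each pair $(i,\pm)$ is assigned one of the conditions (V), (B), (F), and this condition holds on $\{0<\pm x<1\}$. The pairs assigned (F) are called {\it free}. By Lemma~\ref{holder}, the values and fluxes of $u(t)$ are continuous for $t>0$.

\begin{lemma}\label{asym}
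Let $u\not\equiv0$ be a local solution. There are $\lambda\geqslant0$ and $\phi\ne0$ with $\LL\phi=\lambda(\lambda+s)\phi$ such that $e^{\lambda t}u(t)\to\phi$ in $\mathcal K$ as $t\to\infty$. The values and fluxes of $e^{\lambda t}u(t)$ converge to those of $\phi$.
\end{lemma}

\begin{proof}
{\it Step 1: second derivatives.} Let $\lambda\geqslant0$ be arbitrary for the moment, and put $v:=e^{\lambda t}u$. The function $e^{\lambda\delta}u(\cdot+\delta)$ is a local solution with the same assignment as $u$. The difference of two such solutions has a nonpositive product with its density. Testing with this difference times the square of a cutoff in $t$, and letting $\delta\to0$, we obtain
\begin{equation}\label{cacc}
\int_a^{a+1}\bigl(\|v_{tt}\|^2+\|v_{t\theta}\|^2\bigr)\,dt\leqslant M\int_{a-1}^{a+2}\|v_t\|^2\,dt,\qquad a\geqslant2.
\end{equation}
By scaling, $M$ does not depend on $a$. The same argument works on any compact interval of $t>0$. Thus $\LL u(t)\in\mathcal K$ for a.e.\ $t$. For each pair $(i,\pm)$, either the value or the flux of $u(t)$ vanishes. It follows that
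\begin{equation}\label{key}
\text{for a.e.\ $t$, $u(t)$ lies in the domain of one of the finitely many operators $\LL_\tau$.}
\end{equation}

{\it Step 2: the frequency.} For a.e.\ $t$, the boundary terms in (\ref{green}) vanish when $\psi=u(t)$ and $\varphi$ is $u(t)$ or $u_t(t)$. In the second case this is because the derivative of $u_i^\pm$ vanishes a.e.\ on the zero set of $u_i^\pm$. Put $P:=\|u\|^2$, $D:=-\langle u,u_t\rangle$ and $q:=\|u_\theta\|^2$. Then (\ref{cyl}) gives
\[D'=sD-\|u_t\|^2-q,\qquad(q-\|u_t\|^2)'=-2s\|u_t\|^2.\]

We have $\liminf_{t\to\infty}e^{-st}|D|=0$. For $s>0$ this follows from (\ref{cyl}) and Hardy's inequality. For $s=0$ it follows from $P=O(t)$ and $\liminf t\|u_t\|^2=0$. Hence
\[e^{-st}D(t)=\int_t^\infty e^{-sr}\bigl(\|u_t(r)\|^2+q(r)\bigr)\,dr\geqslant0.\]
The two differential identities show that $e^{-st}(q-\|u_t\|^2-sD)$ is constant. The constant is zero by (\ref{cyl}) and the last display. Therefore
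\begin{equation}\label{poh}
q=\|u_t\|^2+sD,\qquad P'=-2D,\qquad P''=4\|u_t\|^2.
\end{equation}
In particular $PP''\geqslant(P')^2$, so $\log P$ is convex wherever $P>0$. Since $u\not\equiv0$, it follows that $P$ has no zeros. The quotient $D/P=-\frac12(\log P)'$ decreases to a limit, which we now take as $\lambda\geqslant0$.

{\it Step 3: the rate of convergence.} Put $h:=\|v\|^2$ and $\omega:=-h'=2(D/P-\lambda)h\geqslant0$. By (\ref{poh}),
\begin{equation}\label{weiss}
\omega'=-4\|v_t\|^2.
\end{equation}
We claim that, for a.e.\ $t$,
\begin{equation}\label{loj}
\omega\leqslant M\bigl(\|v_t\|^2+\|v_{tt}\|^2\bigr).
\end{equation}

Suppose first that $2\lambda+s>0$. Put $\Lambda:=\lambda(\lambda+s)$ and
\[g:=(\LL-\Lambda)v=v_{tt}-(2\lambda+s)v_t.\]
The first identity in (\ref{poh}) gives
\[\langle g,v\rangle=\|v_\theta\|^2-\Lambda h=\|v_t\|^2+\tfrac12(2\lambda+s)\,\omega.\]
Let $\delta_0$ be the least positive distance from $\Lambda$ to an eigenvalue of any $\LL_\tau$. By (\ref{key}) and the spectral theorem, $\langle g,v\rangle\leqslant\delta_0^{-1}\|g\|^2$. This proves (\ref{loj}) in this case.

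Suppose now that $\lambda=s=0$, so that $v=u$, $\omega=2D$ and $q=\|u_t\|^2$. Call $\xi\in\R^k$ admissible if $\xi_i=0$ whenever some pair $(i,\pm)$ is assigned (B), and $\xi_i\geqslant0$ whenever some pair $(i,\pm)$ is free. For such $\xi$, formula (\ref{green}) gives
\[\langle u_t,\xi\rangle'=-(n^+u+n^-u)\cdot\xi\leqslant0.\]
Since $\liminf\|u_t\|=0$, we get $\langle u_t,\xi\rangle\geqslant0$ for all $t$. For given $t$, take for $\xi_i$ whichever of $u_i^+(t)$, $u_i^-(t)$ is subject to the more restrictive condition. Then $\xi$ is admissible and $\|u(t)-\xi\|\leqslant M\sqrt q$. Hence $D\leqslant-\langle u-\xi,u_t\rangle\leqslant M\|u_t\|^2$, which is (\ref{loj}).

Combining (\ref{cacc}), (\ref{weiss}) and (\ref{loj}), we find
\[\omega(a+2)\leqslant\int_a^{a+1}\omega\,dt\leqslant M\bigl(\omega(a-1)-\omega(a+2)\bigr).\]
So $\omega$ decays exponentially. By (\ref{weiss}), so does $\int_a^{a+1}\|v_t\|\,dt$. Therefore $v(t)$ converges in $\mathcal K$ to some $\phi$, at an exponential rate. Since $(\log h)'\to0$, the function $h$ does not decay exponentially. Thus $\phi\ne0$.

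{\it Step 4: boundary values.} As $a\to\infty$, the local solutions $e^{\lambda a}u(\cdot+a)$ converge to $e^{-\lambda t}\phi$ in $L^2$ on compact intervals of $t$. By Lemma~\ref{holder} they are bounded in $H^1$ there, and their traces and densities are bounded and equicontinuous. Passing to the limit in Definition~\ref{def-pot} gives the remaining assertions.
\end{proof}

\begin{lemma}\label{settle}
Every local solution obeys a single pattern in some smaller half-disk.
\end{lemma}

\begin{proof}
We use induction on the number of free pairs. If there are none, there is nothing to prove.

Call a pattern {\it compatible} if it agrees with the assignment at all pairs that are not free. Let $\mathcal N\subset\mathcal K$ be the closed span of the eigenfunctions common to all compatible $\LL_\tau$. These are the eigenfunctions that satisfy the assigned condition at each pair that is not free, and have both value and flux zero at each free pair. Choose an orthonormal basis $\psi_j$ of $\mathcal N$ consisting of such eigenfunctions, with degrees $\lambda_j$.

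The pattern in (\ref{key}) can always be chosen compatible. Hence $\langle\LL u,\psi_j\rangle=\lambda_j(\lambda_j+s)\langle u,\psi_j\rangle$ for a.e.\ $t$. As in (\ref{series}), the orthogonal projection of $u(t)$ onto $\mathcal N$ is therefore
\[u^0(t)=\sum_jc_je^{-\lambda_jt}\psi_j.\]
This is a potential that obeys every compatible pattern. So $u^1:=u-u^0$ is a local solution with the same assignment as $u$. At each free pair it has the same values and fluxes as $u$. If $u^1\equiv0$, we are done.

Otherwise apply Lemma~\ref{asym} to $u^1$. The limit $\phi$ is nonzero and orthogonal to $\mathcal N$, and it satisfies the assigned condition at each pair that is not free. Since $\phi\notin\mathcal N$, its value or its flux is nonzero at some free pair $(i,\pm)$. If the value is nonzero, then $u_i^\pm(t)\ne0$ for all large $t$, so (V) holds for this pair near the origin. If the flux is nonzero, (B) holds near the origin for the same reason. After a dilation, $u$ is a local solution with fewer free pairs.
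\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec-proof}
Let $u$ be the potential (\ref{local}), with $x_0$ translated to $0$. Suppose first that no constrained plate contains $x_0$. Assign (F) to the pair $(i,\pm)$ if $A_i$ extends to that side of $x_0$, and (V) otherwise. By Lemma~\ref{EL}, $u$ is a local solution after a dilation.

Suppose next that a constrained plate contains $x_0$. Since $x_0\notin E$, it is not an endpoint of any plate. By Lemma~\ref{holder} all the densities are continuous near $x_0$. Let $i\in I(x_0)$ be constrained. If $\rho_i(x_0)<\sigma_i(x_0)$, then (T) reduces to (F) near $x_0$. If $\rho_i(x_0)=\sigma_i(x_0)$, then $\rho_i>0$ and $W_i\leqslant0$ near $x_0$. In this case we subtract $\widehat\sigma_i\,C_0e_i$ from $u$, where $e_i$ is the coordinate vector and $\widehat\sigma_i$ is given by (\ref{tilde}). This leaves the trace unchanged and replaces $\rho_i$ by $\rho_i-\sigma_i$. After all these subtractions, we change the sign of each coordinate concerned, and of the corresponding row and column of $C_0$. The new $i$th trace and density are $-W_i$ and $\sigma_i-\rho_i$, and they satisfy (F). The angles do not change. Again we have a local solution.

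By Lemma~\ref{settle}, this local solution obeys a pattern $(B_+,B_-)$ near $0$. We remove from $B_\pm$ every index whose density vanishes identically on that side. The expansion (\ref{series}) and the remarks after it now give (i), and show that $B_\pm$ are the sets named in (ii). By Lemma~\ref{modes}, a term of degree $\lambda$ with nonzero flux has $\lambda>0$, and its exponent $\beta=\lambda+s-1$ is an integer or satisfies (\ref{expo}). The Taylor series of $\sigma_i$ contributes only integer exponents. This proves (ii).\qed

\subsection{Algebraic Cauchy transforms}
For $B\subset I$, let $R_B$ be the linear map of $\R^d$ equal to $-1$ on $\R^B$ and to $+1$ on its orthogonal complement with respect to $C$.

\begin{corollary}\label{algebraic}
Let $s=0$, let $C$ be positive definite, let there be no constraints, and let the $f_i$ be polynomials. If the maps $R_B$ generate a finite group, then the Cauchy transforms of the $\mu^i$ are algebraic functions. In particular, this holds for the Angelesco and Nikishin matrices of order two, for any plates.
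\end{corollary}

\begin{proof}
Put $F(z):=C^{-1}\mathbf f'(z)-\pi^{-1}\int(z-x)^{-1}\,d\boldsymbol\mu(x)$. By Theorem~\ref{main}, finitely many points divide $\R$ into intervals on which the set $B$ of band indices is constant. On such an interval the boundary value of $F$ from above satisfies $\operatorname{Im}F=\rho\in\R^B$ and $C\operatorname{Re}F=(W_i')_{i\in I}$. Hence $\overline F=R_BF$ there, and $F$ continues across the interval as $R_BF$. Every branch of $F$ thus has the form $RF$ with $R$ in the group. By (\ref{series}), $F$ has at most power growth at the division points, and the same is true at infinity. So the symmetric polynomials in the branches of each coordinate are rational functions. For $d=2$ and $c_{12}=\pm\frac12\sqrt{c_{11}c_{22}}$, the group is the symmetry group of a regular hexagon.
\end{proof}

\section{On the generic regularity of the minimizers}

In this section $C$ is positive definite and there are no constraints. The plates and the masses are fixed, and the field $\mathbf f$ varies.

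\begin{definition}
Let $x_0$ not be an endpoint of a plate. An index $i\in I(x_0)$ is {\it degenerate} at $x_0$ if $\rho_i(x_0)=W_i(x_0)=0$. The point $x_0$ is {\it regular} if no index is degenerate there, or if exactly one index $i$ is degenerate and
\[\rho_i(x)\sim b\,|x-x_0|^{(1+s)/2}\ \text{ on one side of $x_0$},\qquad W_i(x)\sim b'|x-x_0|^{(3-s)/2}\ \text{ on the other},\]
with $b,b'>0$. The field $\mathbf f$ is {\it regular} if every point other than the endpoints of the plates is regular.
\end{definition}

Let $\mathcal O$ be a bounded neighborhood of $J$ in $\mathbb C$. Let $\mathcal X$ be the Banach space of $d$-tuples of bounded holomorphic functions on $\mathcal O$ that are real on $J$. Let $\mathbf p_1,\mathbf p_2,\dots$ be an enumeration of the vector monomials $x^je_i$.

\begin{theorem}\label{generic}
The fields that are not regular form a meagre subset of $\mathcal X$. Moreover, let $\mathbf f^0\in\mathcal X$, and let $\xi_\ell$ be independent real random variables with absolutely continuous laws such that $\sum\|\xi_\ell\mathbf p_\ell\|_{\mathcal X}<\infty$ almost surely. Then $\mathbf f^0+\sum\xi_\ell\mathbf p_\ell$ is almost surely regular.
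\end{theorem}

We first outline the proof. By Corollary~\ref{finite}, the minimizer solves a linear problem on a finite system of intervals. Each of the $N$ movable ends of these intervals is subject to at least one equation, and an irregular point adds one more. We show that these $N+1$ equations are independent as conditions on $\mathbf f$, so that generically they have no solution.

\subsection{Schemes and jets}
A {\it scheme} consists of marked points $x_1<\dots<x_N$ in $\bigcup_iA_i$, distinct from the endpoints, together with a choice of band sets. Namely, the marked points and the endpoints divide $\R$ into open intervals, and to each of these intervals $\Delta$ we attach a set $B\subset\{i:\ \Delta\subset A_i\}$. We require every $i$ to belong to some $B$. There are countably many combinatorial types of schemes. For a given type, $\mathbf x=(x_1,\dots,x_N)$ ranges over an open subset of $\R^N$. Let $S_i(\mathbf x)$ be the closure of the union of the intervals with $i\in B$.

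The {\it linear problem} of the scheme is to minimize $G_{\mathbf f}$ over all $\nu^i\in\mathcal H(S_i(\mathbf x))$ of total mass $a_i$, with no sign condition. It has a unique solution. Smooth functions supported in the interior of $S_i(\mathbf x)$ are dense in $\mathcal H(S_i(\mathbf x))$. Hence the solution is characterized by the existence of constants $w_i$ such that
\[\sum_jc_{ij}U^{\nu^j}+f_i-w_i=0\quad\text{on }S_i(\mathbf x).\]

At a marked point $x_j$, the potential (\ref{local}) built from this solution obeys the pattern $\tau_j$ formed by the two adjacent band sets. Let $\mathcal M_j$ be the span of the eigenfunctions of $\LL_{\tau_j}$ of degree at most $2$. The terms of degree at most $2$ in (\ref{series}) define an element of $\mathcal M_j$. Collecting these elements, we obtain the {\it jet}
\[\mathcal J(\mathbf x,\mathbf f)\in\mathcal M:=\bigoplus_j\mathcal M_j.\]
It is affine in $\mathbf f$. Its linear part $\mathcal J'(\mathbf x,\mathbf f)$ is the jet for the same problem with zero masses.

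\begin{lemma}\label{jet}
Fix a type of scheme. The jet is jointly continuous in $(\mathbf x,\mathbf f)$ and smooth in $\mathbf x$. For each $\mathbf x$, the map $\mathcal J'(\mathbf x,\cdot)$ sends the polynomial fields onto $\mathcal M$.
\end{lemma}

\begin{proof}
Fix $\mathbf x^0$ and a small $\epsilon>0$. Choose smooth cutoffs $\chi_j$ equal to $1$ within $3\epsilon$ of $x_j^0$ and supported within $4\epsilon$ of it. For $\mathbf x$ near $\mathbf x^0$, the map
\[\Theta(\xi):=\xi+\sum_j(x_j-x_j^0)\chi_j(\xi)\]
is a diffeomorphism of $\R$ that takes $S_i(\mathbf x^0)$ to $S_i(\mathbf x)$. Pulling back by $\Theta$, we obtain a minimum problem on a fixed closed affine subspace of $\mathcal H(J)^d$, with the field $\mathbf f\circ\Theta$ and the kernel $\kappa(\Theta\xi,\Theta\eta)$.

We have $\Theta\xi-\Theta\eta=(\xi-\eta)\,g(\mathbf x,\xi,\eta)$ with $g$ smooth and positive. So the new kernel is $\kappa g^{-s}$ if $s>0$, and $\kappa-\pi^{-1}\log g$ if $s=0$. Expand $g^{-s}$ or $\log g$, suitably cut off, in a double Fourier series. The coefficients and their derivatives in $\mathbf x$ decay rapidly, while multiplication by $e^{im\xi}$ has polynomially bounded norm on $H^{-\gamma}$. Thus the energy form is coercive and depends smoothly on $\mathbf x$ in the operator norm. Therefore the pulled-back solution and the constants $w_i$ are smooth in $\mathbf x$. They are also continuous affine functions of $\mathbf f\in C^1(J)$.

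The jet at $x_j$ is read off from the restriction of (\ref{local}) to the semicircle of radius $\epsilon$ about $x_j$. For $|z|=\epsilon$, the function $\kappa(x_j+z,\Theta\xi)$ does not depend on $\mathbf x$ when $|\xi-x_j^0|\leqslant3\epsilon$. It is smooth in all variables when $|\xi-x_j^0|\geqslant2\epsilon$. This proves the first assertion. It also shows that $\mathcal J'(\mathbf x^0,\mathbf f)$ is defined for all $\mathbf f\in C^1(J)$ such that $f_i$ is holomorphic near the closed disk of radius $2\epsilon$ about each $x_j^0\in A_i$. It is continuous with respect to convergence in $C^1(J)$ together with uniform convergence on these disks.

Now prescribe an element of $\mathcal M$. Let $\phi_j$ be the corresponding finite sum of the form (\ref{series}), centered at $x_j^0$, and let $\rho^j$ be its density. Coordinates outside $I(x_j^0)$ are taken to be zero. Put $\boldsymbol\nu:=\sum_j\chi_j\rho^j$. Add to each $\nu^i$ a smooth function, supported in the interior of $S_i(\mathbf x^0)$ and away from the supports of the $\chi_j$, so as to make its total mass zero. Define
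\[f_i:=\sum_j\chi_j\,(\phi_j)_i-\sum_\ell c_{i\ell}U^{\nu^\ell}\quad\text{on }A_i.\]
This function is smooth away from the marked points. Within $3\epsilon$ of a marked point $x_j^0\in A_i$ it is the trace of a potential with zero density. By (\ref{series}) it is there a power series with radius of convergence at least $3\epsilon$, and the potential is $\widetilde f_i$. Extend $f_i$ smoothly to $J$. Then $\boldsymbol\nu$ solves the linear problem with zero masses and $w_i=0$, and the potential (\ref{local}) near $x_j^0$ equals $\phi_j$. So $\mathcal J'(\mathbf x^0,\mathbf f)$ is the prescribed jet.

The union of $J$ and the disks has connected complement. Apply Mergelyan's theorem to $f_i'$ on this set, symmetrize, and integrate. We obtain real polynomials that converge to $f_i$ in the sense described above. Hence the image of the polynomial fields is a dense subspace of the finite-dimensional space $\mathcal M$, and so it equals $\mathcal M$.
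\end{proof}

\subsection{Proof of Theorem~\ref{generic}}
Suppose that the minimizer for $\mathbf f$ has an irregular point $x_*$. By Theorem~\ref{main} and compactness, the set of band indices changes at only finitely many points. Mark those that are not endpoints, mark $x_*$ as well, and attach to each interval its set of band indices. The minimizer solves the linear problem of this scheme. We claim that
\begin{equation}\label{codim}
\mathcal J(\mathbf x,\mathbf f)\in Z,\qquad\operatorname{codim}Z\geqslant N+1,
\end{equation}
where the subspace $Z\subset\mathcal M$ belongs to a finite list that depends only on the type of the scheme.

The densities are bounded near each marked point by Lemma~\ref{holder}. So by Lemma~\ref{modes} all terms with $0<\lambda<1-s$ are absent from (\ref{series}). This imposes $|B_+\triangle B_-|$ independent linear conditions, hence at least one at each marked point other than $x_*$. It remains to find two independent conditions at $x_*$. If $|B_+\triangle B_-|\geqslant2$ there, we already have them. Two cases are left.

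{\it Case 1: $B_+=B_-=B$.} Only lines (a) and (b) occur. By (\ref{tilde}), the densities and the functions $W_i$ are analytic at $x_*$. Some index $i$ is degenerate. If $i\in B$, then $\rho_i\geqslant0$ gives $\rho_i(x_*)=\rho_i'(x_*)=0$. These are nontrivial conditions on the terms (b) of degrees $1-s$ and $2-s$. If $i\notin B$, then $W_i\geqslant0$ gives $W_i(x_*)=W_i'(x_*)=0$. These are nontrivial conditions on the terms (a) of degrees $0$ and $1$.

{\it Case 2: $B_+\triangle B_-=\{i\}$.} There is no plane (d), and there is one line (c), spanned by a vector $\xi$. Its degrees are $\gamma,\gamma+1,\dots$, and the absence of the degree $\gamma$ is one condition. If the degree $\gamma+1$ is absent as well, we have a second condition. Suppose it is present.

The terms (a) and (b) contribute neither to $\rho_i$ nor to $W_i$. Moreover $\xi_\ell=0$ for $\ell\in B_+\cap B_-$, and $(C_0^{-1}\xi)_\ell=0$ for $\ell\notin B_+\cup B_-$. Hence $\xi_i\,(C_0^{-1}\xi)_i=(\xi,\xi)>0$. It follows that $\rho_i$ and $W_i$ vanish on their respective sides to the exact orders $(1+s)/2$ and $(3-s)/2$. Since $x_*$ is irregular, a second index $\ell\ne i$ must be degenerate. If $\ell\in B_+\cap B_-$, then $\rho_\ell(x_*)=0$ is a nontrivial condition on the terms (b) of degree $1-s$. Otherwise $W_\ell(x_*)=0$ is a nontrivial condition on the terms (a) of degree $0$. This proves (\ref{codim}).

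Now fix a type, a subspace $Z$ as in (\ref{codim}), and a point $\mathbf x^0$. By Lemma~\ref{jet}, there are a closed ball $\mathcal U$ about $\mathbf x^0$ and a space $\mathcal P$, consisting of all polynomial fields up to some degree, such that $\mathcal J'(\mathbf x,\cdot)$ maps $\mathcal P$ onto $\mathcal M$ for all $\mathbf x$ in a neighborhood of $\mathcal U$. The set
\[\mathcal Y:=\{\mathbf f\in\mathcal X:\ \mathcal J(\mathbf x,\mathbf f)\in Z\text{ for some }\mathbf x\in\mathcal U\}\]
is closed. Fix any $\mathbf f$. The pairs $(\mathbf x,\mathbf p)$, with $\mathbf x$ in that neighborhood and $\mathbf p\in\mathcal P$, that satisfy $\mathcal J(\mathbf x,\mathbf f+\mathbf p)\in Z$ form a smooth manifold. Its dimension is
\[N+\dim\mathcal P-\operatorname{codim}Z<\dim\mathcal P.\]
So its projection to $\mathcal P$ has Lebesgue measure zero. Thus $\mathcal Y$ meets every translate of $\mathcal P$ in a null set. It is therefore nowhere dense, and by Fubini's theorem it has probability zero for the random field in the statement. Countably many sets $\mathcal Y$ cover all the fields that are not regular.\qed

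\end{document}
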